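\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{alemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier coefficients along multiplicative semigroups]{On the convergence to $0$ of Fourier coefficients along multiplicative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Furstenberg's measure conjecture, with no assumption on entropy or on growth, for every multiplicative semigroup of integers that contains sets $A+B+\{0,c\}$, $c\ne0$, with $A$ and $B$ arbitrarily large.

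We also prove that, for a semigroup with infinitely many pairwise coprime elements, Furstenberg's conjecture is equivalent to Lyons' conjecture, which concerns all continuous measures and is false for finitely generated semigroups. If a semigroup has both properties, every weakly mixing system is therefore mixing along a sequence of its elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$, let $\norm{x}$ be the distance from $x$ to $\Z$, and let $e(x)=e^{2\pi ix}$. For a measure $\mu$ on $\T$ we put $\hat\mu(n)=\int e(nx)\,d\mu(x)$. We write $n_*\mu$ for the image of $\mu$ by $x\mapsto nx$, and $\tilde\mu=(-1)_*\mu$. A measure is \emph{continuous} if it has no atoms.

Throughout, $\Gamma$ is a multiplicative semigroup of positive integers, and $\cN(\Gamma)$ is the set of continuous probability measures $\mu$ such that $n_*\mu=\mu$ for all $n\in\Gamma$. Furstenberg's conjecture predicts that $\cN(\Gamma)$ consists of Lebesgue measure alone whenever $\Gamma$ contains two multiplicatively independent integers.

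Call $\Gamma$ \emph{additively rich} if for every $M$ there are two sets $A,B$ of $M$ integers and an integer $c\neq0$ such that
$$a+b\in\Gamma\quad\text{and}\quad a+b+c\in\Gamma\qquad\text{for all }a\in A,\ b\in B.$$

\begin{thm}\label{th1}
If $\Gamma$ is additively rich, then Lebesgue measure is the only continuous $\Gamma$-invariant probability measure on $\T$.
\end{thm}

The second result concerns measures that need not be invariant. Let
$$\kappa(\Gamma)=\sup_{\mu\in\cN(\Gamma)}\re\hat\mu(1),\qquad
\lambda(\Gamma)=\sup_{\sigma}\ \inf_{n\in\Gamma}\re\hat\sigma(n),$$
where $\sigma$ runs over all continuous probability measures on $\T$. If $\mu\in\cN(\Gamma)$ and $k\ne0$, then $k_*\mu$ and $k_*(\mu*\tilde\mu)$ are in $\cN(\Gamma)$. Hence
\begin{equation}\label{kappa}
\re\hat\mu(k)\le\kappa(\Gamma)\qquad\text{and}\qquad|\hat\mu(k)|^2\le\kappa(\Gamma).
\end{equation}
Thus Furstenberg's conjecture for $\Gamma$ says exactly that $\kappa(\Gamma)=0$.

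\begin{thm}\label{th2}
If $\Gamma$ contains $r\ge5$ pairwise coprime integers greater than $1$, then
$$\kappa(\Gamma)\le\lambda(\Gamma)\le\kappa(\Gamma)+\frac{35}{\lfloor r/5\rfloor}.$$
In particular, $\lambda(\Gamma)=\kappa(\Gamma)$ if $\Gamma$ contains infinitely many pairwise coprime integers.
\end{thm}

The last condition holds if and only if no finite set of primes contains a divisor of every element of $\Gamma\setminus\{1\}$. Together, the two theorems have the following consequence for weakly mixing systems, which we always take invertible and on a standard probability space.

\begin{corr}\label{cor1}
Suppose that $\Gamma$ contains infinitely many pairwise coprime integers. The following are equivalent.
\begin{itemize}
\item[(i)] Lebesgue measure is the only element of $\cN(\Gamma)$.
\item[(ii)] For every continuous probability measure $\sigma$ on $\T$ there is a sequence $n_k\to\infty$ in $\Gamma$ with $\hat\sigma(n_k)\to0$.
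\item[(iii)] Every weakly mixing system is mixing along some sequence $n_k\to\infty$ in $\Gamma$.
\end{itemize}
All three hold if $\Gamma$ is additively rich.
\end{corr}

Fayad and Thouvenot \cite{FT} showed that if $\norm{m_l\alpha}\to0$ for an irrational $\alpha$, then some continuous probability measure satisfies $\hat\sigma(m_l)\to1$. This gave a spectral proof of Adams' theorem \cite{Ad} that $(m_l)$ is a rigidity sequence of a weakly mixing system. Badea and Grivaux \cite{BG} adapted their construction to prove that $\lambda(\Gamma)>0$ for every finitely generated $\Gamma$. They thereby disproved Lyons' conjecture (C4) \cite{Ly}, according to which (ii) holds as soon as $\Gamma$ contains two multiplicatively independent integers. Corollary \ref{cor1} shows that with infinitely many coprime elements this conjecture can fail only if Furstenberg's does. For finitely many generators, Theorem \ref{th2} shows that the measures of \cite{BG} are optimal up to a constant factor, again unless Furstenberg's conjecture fails.

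\begin{corr}\label{cor2}
If $\Gamma$ is generated by $r\ge5$ pairwise coprime integers greater than $1$, then
$$\max\big(\kappa(\Gamma),1/r\big)\le\lambda(\Gamma)\le\kappa(\Gamma)+315/r.$$
\end{corr}

Rudolph \cite{Ru} and Johnson \cite{Jo} proved Furstenberg's conjecture for ergodic measures of positive entropy. Without entropy, Einsiedler and Fish \cite{EF} proved it when $\Gamma$ has at least $X^\delta$ elements in $[1,X]$ for some $\delta>0$ and all large $X$. Kadyrov and Shynarbek weakened this to a polynomial growth condition involving the quotients of elements of $\Gamma$; see \cite[\S1.2]{Ka}. Corollary \ref{cor1} gives (ii) and (iii) for these semigroups too, if they have infinitely many pairwise coprime elements.

The hypothesis of Theorem \ref{th1} neither implies such a condition nor is meant to replace it. It holds, for instance, if $\Gamma$ contains the sum of three infinite sets of integers, however sparse. The sets $A+B+\{0,c\}$ may be placed as far from each other as we like. So, for any function $\psi(X)\to\infty$, there is a semigroup to which all of Corollary \ref{cor1} applies and which has at most $(\log X)^{\psi(X)}$ elements in $[1,X]$ for large $X$. Among semigroups that are not contained in a finitely generated one, this is as sparse as possible.

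Note also that the sets $A+B+\{0,c\}$ can be chosen so that $\norm{n\alpha}\to0$ along their union, which is then a rigidity sequence by \cite{FT}. Hence no bound for the Fourier coefficients of a general continuous measure is available along these sets. Instead, we bound the Fourier coefficient of one invariant measure by those of \emph{other} invariant measures, and obtain an inequality in which $\kappa(\Gamma)$ appears on both sides.

The deep input in both proofs is the recent nonconcentration theorem of Kadyrov \cite{Ka}, which we use in two forms (Theorems \ref{KA} and \ref{KB}). From it Kadyrov deduced that $\kappa(\Gamma)<1$ if $\Gamma$ contains five multiplicatively independent integers, and that the semigroup generated by six primes is a Kazhdan set and is not a rigidity sequence.

Our results stop short of the main problems in the subject. An additively rich semigroup is never finitely generated. We do not prove Furstenberg's conjecture for any finitely generated semigroup, nor for all semigroups of infinite rank. We also leave open the question from \cite{BGM} of whether $\{2^a3^b\}$ is a rigidity sequence.

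\section{Proof of Theorem \ref{th1}}

We begin with the first form of Kadyrov's theorem.

\begin{known}[{\cite[Theorem 1.1]{Ka}}]\label{KA}
Let $g=(g_1,\dots,g_5)$ be multiplicatively independent integers greater than $1$. Let $\omega_g(s)$ be the supremum of $\mu\{x:0<\norm{x}<s\}$ over the probability measures $\mu$ invariant under every $g_j$. Then $\omega_g(s)\to0$ as $s\to0$.
\end{known}

The following lemma uses a single set $A+B+\{0,c\}$, and its bound does not depend on the size of the integers in that set.

\begin{alemma}\label{lem1}
Suppose that $\Gamma$ contains five multiplicatively independent integers $g=(g_1,\dots,g_5)$, and a set $A+B+\{0,c\}$ with $|A|=|B|=M$ and $c\ne0$. Then for every $s\in(0,1/2)$,
$$\kappa(\Gamma)\le\omega_g(s)+\frac1{2Ms^2}.$$
\end{alemma}

\begin{proof}
Write $\kappa=\kappa(\Gamma)\ge0$, take $\mu\in\cN(\Gamma)$, and put
$$f_A(x)=\frac1M\sum_{a\in A}e(ax),\qquad f_B(x)=\frac1M\sum_{b\in B}e(bx).$$
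Let $F=(|f_A|^2+|f_B|^2)/2$, so that $|f_Af_B|\le F\le1$. By invariance, $\hat\mu(n)=\hat\mu(1)$ for all $n\in\Gamma$. Averaging this over $n=a+b$ and $n=a+b+c$ gives
$$\hat\mu(1)=\int f_A(x)f_B(x)\,\frac{1+e(cx)}2\,d\mu(x),$$
and therefore
\begin{equation}\label{one}
\re\hat\mu(1)\le\int F(x)\,|\cos\pi cx|\,d\mu(x).
\end{equation}

The differences $a-a'$ need not belong to $\Gamma$, but \eqref{kappa} applies to them when $a\ne a'$. So
$$\int|f_A|^2\,d\mu=\frac1{M^2}\sum_{a,a'\in A}\re\hat\mu(a-a')\le\kappa+\frac1M.$$
The same bound holds for $f_B$, and hence for $\int F\,d\mu$.

Let $\delta=1-\cos\pi s=2\sin^2(\pi s/2)\ge2s^2$. For every $x$,
$$F(x)\,|\cos\pi cx|\le(1-\delta)F(x)+\delta\,\mathbf 1_{\{\norm{cx}<s\}}.$$
The measure $c_*\mu$ is invariant and has no atom at $0$. Consequently $\mu\{x:\norm{cx}<s\}\le\omega_g(s)$, and \eqref{one} yields
$$\re\hat\mu(1)\le(1-\delta)\Big(\kappa+\frac1M\Big)+\delta\,\omega_g(s).$$
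The right side does not depend on $\mu$. Taking the supremum over $\mu\in\cN(\Gamma)$, we obtain $\delta\kappa\le1/M+\delta\,\omega_g(s)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We first check that $\Gamma$ contains five multiplicatively independent integers. If not, the subgroup $G$ of $\Q^*$ generated by $\Gamma$ is finitely generated, of rank at most $4$. Suppose $A+B+\{0,c\}\subset\Gamma$. Each of the at least $M$ integers $n\in A+B$ gives a different solution
$$(u,v)=\Big(\frac{n+c}c,\,-\frac nc\Big)$$
of $u+v=1$. These solutions lie in the group generated by $G\times G$ and $(1/c,-1/c)$, whose rank is at most $9$. By the theorem of Beukers and Schlickewei \cite{BS}, the equation $u+v=1$ has at most $2^{8\rho+8}$ solutions in a finitely generated subgroup of $(\mathbb C^*)^2$ of rank $\rho$. So $M\le2^{80}$, and $\Gamma$ is not additively rich.

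Now fix five independent elements $g$ of $\Gamma$. Lemma \ref{lem1} applies with this $g$ and every $M$. Letting $M\to\infty$ and then $s\to0$, we get $\kappa(\Gamma)=0$ from Theorem \ref{KA}. By \eqref{kappa}, every $\mu\in\cN(\Gamma)$ has $\hat\mu(k)=0$ for $k\ne0$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We will make a continuous measure $\sigma$ invariant by averaging its images under $\Gamma$. The difficulty is that the limit may have atoms, and this does happen for the measures of \cite{BG}. We show that if the averaging is done separately over many coprime sets of generators, the total mass of the atoms produced is bounded by an absolute constant.

For $g=(g_1,\dots,g_5)$ multiplicatively independent and $L>0$, let
$$B_L(g)=\big\{g_1^{v_1}\cdots g_5^{v_5}:\ v_j\ge0,\ g_j^{v_j}\le2^L\big\}.$$
The second form of Kadyrov's theorem is the following finite statement. It is the estimate for the proportion of points satisfying (3.8) in \cite[\S3.2]{Ka}, from which Theorem \ref{KA} is deduced there.

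\begin{known}[\cite{Ka}]\label{KB}
For every $\eps>0$ there are $\theta\in(0,1)$ and $s>0$ such that, for all large $L$ and all $y\in\R$,
$$\#\{n\in B_L(g):\ 2^{-\theta L}<\norm{ny}<s\}\le\eps\,|B_L(g)|.$$
\end{known}

It remains to count the $n$ with $\norm{ny}\le2^{-\theta L}$, and for this we need a bound that does not depend on the generators. We use the $p$-adic Subspace Theorem \cite{Sc}; see also \cite{Bi}. The absolute values are normalized by $|p|_p=1/p$.

\begin{known}[Schlickewei]\label{ST}
Let $S$ be a finite set of places of $\Q$ containing $\infty$, and let $\eps>0$. For each $w\in S$, let $\Lambda_{w,0},\dots,\Lambda_{w,k}$ be linearly independent linear forms in $k+1$ variables with rational coefficients. Then the nonzero $X\in\Z^{k+1}$ with
$$\prod_{w\in S}\prod_{h=0}^k|\Lambda_{w,h}(X)|_w\le\big(\max_h|X_h|\big)^{-\eps}$$
lie in finitely many proper subspaces of $\Q^{k+1}$.
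\end{known}

As in \cite{Ka}, and in the work of Senge and Straus \cite{SS} on digits in two bases, we attach a rational approximation to each long run of small multiples.

\begin{alemma}\label{lem2}
Let $g^{(1)},\dots,g^{(t)}$ be $5$-tuples whose $5t$ entries are pairwise coprime integers greater than $1$. For every irrational $x$ and every $\theta\in(0,1)$,
$$\limsup_{L\to\infty}\ \sum_{i=1}^t\frac{\#\{n\in B_L(g^{(i)}):\ \norm{nx}\le2^{-\theta L}\}}{|B_L(g^{(i)})|}\le35.$$
\end{alemma}

\begin{proof}
Take $L$ large. Call $n$ \emph{good} if $\norm{nx}\le2^{-\theta L}$. For good $n$, let $\xi(n)$ be the element of $n^{-1}\Z$ nearest to $x$, so that $|x-\xi(n)|\le2^{-\theta L}/n$.

Since $x$ is irrational, the reduced denominators of the $\xi(n)$ tend to infinity with $L$, uniformly over good $n$. We can therefore choose integers $V=V(L)\to\infty$ such that, for good $n\in B_L(g^{(i)})$, the denominator of $\xi(n)$ does not divide $(g^{(i)}_1\cdots g^{(i)}_5)^V$. This denominator divides $n$. Hence for some $j\in\{1,\dots,5\}$ and some prime $p\mid g^{(i)}_j$,
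$$\ord_p\xi(n)<-V\ord_pg^{(i)}_j.$$
In this case we say that $n$ has \emph{type} $j$. It is enough to show, for each $j$, that for large $L$ the sum over $i$ of the proportions of elements of type $j$ in $B_L(g^{(i)})$ is at most $7$. Fix $j$, and suppose that the sum exceeds $7$ along a sequence of $L$ tending to infinity.

\smallskip
\emph{Reduction to lines.} Write $a_i=g_j^{(i)}$. The set $B_L(g^{(i)})$ is a disjoint union of lines
$$\{m\,a_i^v:\ 0\le v\le L/\log_2a_i\},$$
where $m\le2^{4L}$ is coprime to $a_i$. These lines all have the same number of elements, which is at least $L/\log_2a_i$. For each $i$ choose a line with the most elements of type $j$, and let $m_i$ be its first element.

Let $\xi$ be a value taken by $\xi(n)$ at an element of type $j$ of the $i$th chosen line. Let $v(\xi)$ be the least $v\ge0$ with $m_ia_i^v\xi\in\Z$. By the definition of the type, $v(\xi)>V$. Let $v^+(\xi)$ be the largest $v$ for which $n=m_ia_i^v$ lies on the line, is good, and has $\xi(n)=\xi$. Put
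$$q(\xi)=m_ia_i^{v(\xi)},\qquad \ell(\xi)=\big(v^+(\xi)-v(\xi)\big)\log_2a_i+\theta L.$$
Then
\begin{equation}\label{approx}
|x-\xi|\le\frac{2^{-\ell(\xi)}}{q(\xi)},\qquad q(\xi)\,2^{\ell(\xi)}\le2^{6L}.
\end{equation}
The value $\xi$ is taken at no more than $v^+(\xi)-v(\xi)+1\le\ell(\xi)/\log_2a_i$ elements of the line, that is, at a proportion at most $\ell(\xi)/L$ of them. Listing all the values from all $t$ lines as $\xi_1,\dots,\xi_k$, we conclude that
\begin{equation}\label{long}
\sum_{h=1}^k\ell(\xi_h)\ge7L.
\end{equation}

Suppose that $\xi\ne\xi'$ come from the $i$th line, with $v(\xi)\le v(\xi')$. Both lie in $q(\xi')^{-1}\Z$, so \eqref{approx} gives
$$\frac1{q(\xi')}\le|\xi-\xi'|\le\frac{2^{1-\theta L}}{q(\xi)}.$$
It follows that
\begin{equation}\label{gap}
\big(v(\xi')-v(\xi)\big)\log_2a_i\ge\theta L-1.
\end{equation}
In particular $k$ is bounded. After passing to a subsequence, we may assume that $k$, the line to which each index $h$ belongs, and the order of the numbers $v(\xi_h)$ on each line are independent of $L$.

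\smallskip
\emph{A linear relation.} Fix a prime $P$ dividing none of the $5t$ entries, and let $N$ be the least integer with $P^N\ge2^{6L}$. One of the two integers on either side of $P^Nx$ is not divisible by $P$. Thus there is $\xi_0\in P^{-N}\Z$ with
$$\ord_P\xi_0=-N,\qquad|x-\xi_0|\le2^{-6L}.$$
By \eqref{approx}, $|\xi_h-\xi_0|\le2^{1-\ell(\xi_h)}/q(\xi_h)$ for $1\le h\le k$.

Let $S$ consist of $\infty$, $P$, and the primes dividing the entries. At $\infty$ take the forms $X_0,X_1-X_0,\dots,X_k-X_0$, and at each prime of $S$ take $X_0,\dots,X_k$. We have
$$\prod_{p\in S\setminus\{\infty\}}|\xi_0|_p\le P^N\le P\,2^{6L},\qquad
\prod_{p\in S\setminus\{\infty\}}|\xi_h|_p\le q(\xi_h)\quad(h\ge1).$$
Together with \eqref{long}, this shows that the double product in Theorem \ref{ST}, evaluated at $(\xi_0,\dots,\xi_k)$, is at most
$$(|x|+1)\,P\,2^k\,2^{6L-\sum_h\ell(\xi_h)}\le(|x|+1)\,P\,2^k\,2^{-L}.$$
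Multiply this vector by $P^N\prod_{h\ge1}q(\xi_h)$. All prime factors of this integer lie in $S$, so the double product does not change. We obtain a nonzero integer vector with coordinates of size $2^{O(L)}$, to which Theorem \ref{ST} applies with a fixed $\eps>0$. Along a further subsequence, therefore,
\begin{equation}\label{rel}
c_0\xi_0+c_1\xi_1+\dots+c_k\xi_k=0,
\end{equation}
where the integers $c_h$ are not all zero and do not depend on $L$.

\smallskip
\emph{The contradiction.} The denominators of $\xi_1,\dots,\xi_k$ are prime to $P$. So \eqref{rel} shows that $P^N$ divides $c_0$, and $c_0=0$ because $N\to\infty$.

Choose a line, say the $i$th, to which some index with a nonzero coefficient belongs. Among these indices let $h$ have the largest $v=v(\xi_h)$. Let $v'$ be the next largest value among them, with $v'=0$ if $h$ is the only one. By \eqref{gap}, or by $v>V$ in the latter case, $v-v'\to\infty$.

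The number $m_ia_i^v\xi_h$ is an integer and $m_ia_i^{v-1}\xi_h$ is not. Since $m_i$ is coprime to $a_i$, some prime $p\mid a_i$ satisfies
$$\ord_p\xi_h<-(v-1)\ord_pa_i.$$
The terms of \eqref{rel} from the other lines have denominators prime to $p$. The other terms from the $i$th line have $p$-adic order at least $-v'\ord_pa_i$. Consequently $\ord_pc_h>(v-1-v')\ord_pa_i$. The right side tends to infinity, while $c_h$ is a fixed nonzero integer. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $\mu\in\cN(\Gamma)$, then $\hat\mu(n)=\hat\mu(1)$ on $\Gamma$. Hence $\lambda(\Gamma)\ge\kappa(\Gamma)$.

For the other inequality, let $\sigma$ be a continuous probability measure and put $\beta=\inf_{n\in\Gamma}\re\hat\sigma(n)$. Let $t=\lfloor r/5\rfloor$, and form $5$-tuples $g^{(1)},\dots,g^{(t)}$ from $5t$ of the pairwise coprime elements of $\Gamma$. Along a common sequence of $L$ tending to infinity, the measures
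$$\nu_{i,L}=\frac1{|B_L(g^{(i)})|}\sum_{n\in B_L(g^{(i)})}n_*\sigma$$
converge weakly to probability measures $\nu_i$. Each $\nu_i$ is invariant under the entries of $g^{(i)}$, and $\re\hat\nu_i(n)\ge\beta$ for all $n\in\Gamma$.

We claim that
\begin{equation}\label{atoms}
\sum_{i=1}^t\nu_i(\Q/\Z)\le35.
\end{equation}
Fix an integer $q\ge1$ and $\eps>0$. Choose $\theta$ and $s$ small enough that Theorem \ref{KB} holds for all $t$ tuples. For irrational $x$, that theorem and Lemma \ref{lem2}, both applied to $qx$, give
$$\limsup_{L\to\infty}\ \sum_{i=1}^t\frac{\#\{n\in B_L(g^{(i)}):\ \norm{nqx}<s\}}{|B_L(g^{(i)})|}\le35+t\eps.$$
The sums are bounded by $t$, and $\sigma$-almost every $x$ is irrational. By Fatou's lemma,
$$\limsup_{L\to\infty}\ \sum_{i=1}^t\nu_{i,L}\{x:\norm{qx}<s\}\le35+t\eps.$$
The set $\{x:\norm{qx}<s\}$ is open and contains $q^{-1}\Z/\Z$. Hence $\sum_i\nu_i(q^{-1}\Z/\Z)\le35+t\eps$. Letting $\eps\to0$, and then taking $q=m!$ with $m\to\infty$, we get \eqref{atoms}.

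Choose $i$ with $\eta:=\nu_i(\Q/\Z)\le35/t$, and write $g=g^{(i)}$. If $\eta=1$, then $\beta\le1\le35/t$ and there is nothing to prove. Otherwise, let $\nu$ be the probability measure obtained by conditioning $\nu_i$ on the irrationals. It is invariant under the entries of $g$. It is also continuous. Indeed, $\nu\{g_1x\}\ge\nu\{x\}$, so an atom would have a finite orbit under $g_1$ and would be rational. Finally,
\begin{equation}\label{beta}
(1-\eta)\re\hat\nu(n)\ge\beta-\eta\qquad(n\in\Gamma).
\end{equation}

Enumerate $\Gamma$ as $\gamma_1,\gamma_2,\dots$, and let
$$\mu_k=k^{-k}\sum_{1\le v_1,\dots,v_k\le k}(\gamma_1^{v_1}\cdots\gamma_k^{v_k})_*\nu.$$
Any weak limit point $\mu$ of the $\mu_k$ is $\Gamma$-invariant. We check that it is continuous, by the argument of \cite[Corollary 1.3]{Ka}. Each $\mu_k*\tilde\mu_k$ is continuous and invariant under the entries of $g$, so it gives mass at most $\omega_g(s)$ to the open set $\{\norm x<s\}$. The same is then true of $\mu*\tilde\mu$. By Theorem \ref{KA},
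$$\sum_x\mu\{x\}^2=(\mu*\tilde\mu)\{0\}=0.$$
Thus $\mu\in\cN(\Gamma)$. Averaging \eqref{beta}, we obtain
$$\beta-\eta\le(1-\eta)\re\hat\mu(1)\le\kappa(\Gamma).$$
Therefore $\beta\le\kappa(\Gamma)+35/t$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Assume (i). By Theorem \ref{th2}, $\lambda(\Gamma)=0$. Let $\sigma_1,\sigma_2,\dots$ be continuous probability measures, and let $\sigma_0$ be the absolutely continuous probability measure with $\hat\sigma_0(n)=2^{-|n|}$. The probability measure
$$\tau=\sum_{j\ge0}2^{-j-1}\,\sigma_j*\tilde\sigma_j$$
is continuous and has positive Fourier coefficients. Hence $\hat\tau(n_k)\to0$ along some sequence in $\Gamma$. It follows that $\hat\sigma_j(n_k)\to0$ for every $j$, and the case $j=0$ shows that $n_k\to\infty$. This proves (ii).

Now let $U$ be the Koopman operator of a weakly mixing system, acting on the complex $L^2$ functions of mean zero. Take for $\sigma_j$, $j\ge1$, the spectral measures of a dense sequence of unit vectors. These are continuous. We get $\langle U^{n_k}f,f\rangle\to0$ for every $f$, and by polarization $U^{n_k}\to0$ weakly. This proves (iii).

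To see that (iii) implies (ii), apply (iii) to the Gaussian system with spectral measure $\sigma*\tilde\sigma$. This system is weakly mixing because the measure is continuous \cite{CFS}. To see that (ii) implies (i), apply (ii) to $k_*\mu$, where $\mu\in\cN(\Gamma)$ and $k\ne0$. The Fourier coefficients of $k_*\mu$ are all equal to $\hat\mu(k)$ on $\Gamma$, so $\hat\mu(k)=0$. The last assertion of the corollary is Theorem \ref{th1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Since $\lfloor r/5\rfloor\ge r/9$, Theorem \ref{th2} gives everything except $\lambda(\Gamma)\ge1/r$. This bound comes from the argument of Badea and Grivaux, which we recall. Their extension \cite[Theorem 2.3]{BG} of the construction in \cite{FT} says the following. If $(n_k)$ is increasing and $\{x:\norm{n_kx}\to0\}$ is dense in $\T$, then for every $\eps>0$ there is a continuous probability measure $\sigma$ with $\sup_k|\hat\sigma(n_k)-1|<\eps$.

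Let $g_1,\dots,g_r$ be the generators, and let $\Gamma_i$ be the set of elements of $\Gamma$ in which the exponent of $g_i$ is maximal. As $n\to\infty$ in $\Gamma_i$, we have $\norm{nx}\to0$ for every $x\in\Z[1/g_i]$. For $0<\eps<1$ we thus find continuous probability measures $\sigma_i$ with $|\hat\sigma_i|\ge1-\eps$ on $\Gamma_i$. The sets $\Gamma_i$ cover $\Gamma$, so the Fourier coefficients of $r^{-1}\sum_i\sigma_i*\tilde\sigma_i$ are at least $(1-\eps)^2/r$ on $\Gamma$. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
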